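# Splitting of the invariant manifolds of $L_3$ in the RPC3BP. A short proof of the asymptotic formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrange point $L_3$ of the Restricted Planar Circular 3-Body Problem has one-dimensional stable and unstable manifolds, which are exponentially close when the mass ratio $\mu$ is small. Baldomá, Giralt and Guardia obtained an asymptotic formula for their distance in a series of two papers.

We give a short, self-contained proof of this formula. In explicit coordinates, the flow on the energy level of $L_3$ reduces to a rotation of $\mathbb C^2$ plus a term with an integrable Lipschitz constant. The reduction holds up to the complex singularity of the limit separatrix, and at $\mu=0$ it gives the inner equation. Two elementary contractions and Gronwall's inequality then yield both the Stokes constant and the formula.

## 1. Introduction

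In the Restricted Planar Circular 3-Body Problem (RPC3BP), two primaries of masses $1-\mu$ and $\mu$ revolve on circles, and a third body, too light to disturb them, moves in their plane. In the frame that rotates with the primaries, its Hamiltonian is

$$h=\frac{\|p\|^2}{2}-(q_1p_2-q_2p_1)-\frac{1-\mu}{\|q-(\mu,0)\|}-\frac{\mu}{\|q-(\mu-1,0)\|}.$$

One of its five equilibria, the Lagrange point $L_3$, lies near $q=(1,0)$, opposite the small primary. It is a saddle-center, with real eigenvalues of order $\sqrt\mu$ and imaginary ones close to $\pm i$ (see [Sze67]).

The invariant manifolds associated with $L_3$ delimit the regions of practical stability around $L_4$ and $L_5$ [SSST13], and they run close to the horseshoe orbits of co-orbital satellites [NPR20]. Their splitting was computed by Baldomá, Giralt and Guardia in [BGG22, BGG23]. That work was continued in [BCGG23], on the Stokes constant, and in [BGG23b], on chaotic co-orbital motions. We know of no other proof of the splitting formula, and our purpose is to give a simpler one.

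### 1.1 The splitting formula

Let $(r,\theta)$ be the polar coordinates of $q$, and let $R$ and $G$ be the radial and angular momenta. We write $\mathcal W^{\mathrm u}$ and $\mathcal W^{\mathrm s}$ for the branches of the unstable and stable manifolds of $L_3$ that go around $L_5$, that is, those that start towards $\theta>0$. Set

$$\Sigma(\theta_*)=\{\theta=\theta_*,\ r>1\},\qquad 0<\theta_*<\theta_0=\arccos\left(\tfrac12-\sqrt2\right).$$

For $\diamond=\mathrm u,\mathrm s$, let $(r_*^\diamond,\theta_*,R_*^\diamond,G_*^\diamond)$ be the first point at which $\mathcal W^\diamond$, followed from $L_3$, meets this section.

**Theorem 1.1.** *Fix $\theta_*\in(0,\theta_0)$. For all sufficiently small $\mu>0$,*

$$\big\|(r_*^{\mathrm u},R_*^{\mathrm u},G_*^{\mathrm u})-(r_*^{\mathrm s},R_*^{\mathrm s},G_*^{\mathrm s})\big\|=\sqrt[3]{4}\,\mu^{1/3}e^{-A/\sqrt\mu}\left[|\Theta|+O\left(\frac1{|\log\mu|}\right)\right].$$

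*Here*

$$A=\int_0^{\frac{\sqrt2-1}{2}}\frac{2}{1-x}\sqrt{\frac{x}{3(x+1)(1-4x-4x^2)}}\,dx,$$

*and $\Theta\in\mathbb C$ is the Stokes constant (3.8) of the inner equation.*

The case $\theta_*=\pi/2$ is Theorem 1.1 of [BGG23], and the general case is Remark 1.2 there. As in that paper, the statement does not assert that $\Theta\ne0$.

The inner equation is defined, there and here, as the limit of the rescaled system at the singularity of the separatrix. The closed formula printed for this limit in [BGG22, BGG23] needs two sign corrections, which are explained in Remark 3.4. Throughout, $\Theta$ is the Stokes constant of the actual limit.

### 1.2 The plan of the proof

The proof has six steps and uses no result of [BGG22, BGG23].

**A.** We take the eccentricity vector as the fast variable. The equations are then explicit, so no expansions in Poincaré elements are needed.

**B.** We observe that time along the limit separatrix is a Schwarz–Christoffel integral. Its polygon shows the complex singularities $\pm iA$ directly.

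**C.** Away from $\pm iA$, we follow the manifolds as solutions in complex time. In this form the turning point of the separatrix is no obstacle.

**D.** We eliminate time and one action. What remains is an equation $dZ/dU=\operatorname{diag}(i,-i)Z+\mathcal R$ in $\mathbb C^2$, with $\partial_Z\mathcal R=O(U^{-2})$ uniformly in $\mu\ge0$.

**E.** A single contraction continues the manifolds towards $iA$ and constructs the inner solutions. Gronwall's inequality compares the two, with no intermediate matching region.

**F.** We integrate the difference of the manifolds upwards from the real axis, as an initial value problem. This gives the formula and also the existence of $\Theta$, so the difference of the inner solutions needs no separate study.

The general scheme of complex continuation and comparison with an inner problem is due to Lazutkin [Laz05]. From [BFGS12, BCS13, BGG23] we take the graphs over the separatrix, the linear equation for their difference, and its evaluation at logarithmic distance from the singularity. The integral in Step B and the inner scaling come from [BGG22].

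Step D rests on a weighted scaling related to the blow-up in Kristiansen's recent treatment of the zero-Hopf splitting [Kri26]. Continuation along paths on which the fast motion is oscillatory goes back at least to Neishtadt [Nei87]. The role of Hill's problem in co-orbital encounters is classical, see [HP86].

Section 2 carries out Step A and reduces Theorem 1.1 to Theorem 2.1. Section 3 proves Theorem 2.1 from three propositions, whose proofs occupy Sections 4 and 5.

## 2. A slow–fast formulation

In polar coordinates,

$$h=\frac12\Big(R^2+\frac{G^2}{r^2}\Big)-\frac1r-G+\mu P(r,\theta;\mu),\qquad P=S-\frac1D,$$

where

$$S=\frac1\mu\Big(\frac1r-\frac{1-\mu}{\sqrt{r^2-2\mu r\cos\theta+\mu^2}}\Big),\qquad D^2=(r-1+\mu)^2+4(1-\mu)r\cos^2\frac\theta2. \tag{2.1}$$

The function $S$ is holomorphic near $\{r=1,\ \mu=0\}$, and $S(1,\theta;0)=1-\cos\theta$.

We use the coordinates $\lambda$, $g$ and $z=(\xi,\eta)$ given by

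$$\lambda=\theta-2GR,\qquad g=G-1,\qquad \xi=\frac{G^2}{r}-1+iGR,\qquad \eta=\frac{G^2}{r}-1-iGR.$$

Real points are those with $\lambda,g\in\mathbb R$ and $\xi=\bar\eta$. With $k=(\xi+\eta)/2$, we have

$$r=\frac{G^2}{1+k},\qquad GR=\frac{\xi-\eta}{2i},\qquad \theta=\lambda+2GR,\qquad h=\frac{\xi\eta-1}{2G^2}-G+\mu P. \tag{2.2}$$

Let a prime denote the derivative with respect to the time $\tau$ defined by $d\tau=Gr^{-2}dt$. Put

$$Q=r^2\Big(P_r+\frac RG P_\theta\Big),\qquad f=(2rP_\theta+iQ,\ 2rP_\theta-iQ),\qquad J=\operatorname{diag}(i,-i).$$

Hamilton's equations give $\theta'=1-r^2/G$, $k'=-GR-2\mu rP_\theta$ and $(GR)'=k-\mu Q$. Hence

$$\lambda'=1-\frac{G^3}{(1+k)^2}-2k+2\mu Q,\qquad g'=-\mu\frac{r^2}{G}P_\theta,\qquad z'=Jz-\mu f. \tag{2.3}$$

The terms linear in $k$ cancel in the first equation. This is the reason for using $\lambda$ instead of $\theta$.

The point $L_3$ is given by $\theta=R=0$, $G=r^2$ and $r-r^{-2}=\mu P_r(r,0;\mu)$. By the implicit function theorem it is analytic in $\mu$, with $\lambda=0$ and $g,z=O(\mu)$. Its energy is therefore $E=-\frac32-\frac\mu2+O(\mu^2)$, and

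$$h-E=-\frac32g^2+2g^3+\frac{\xi\eta}{2G^2}+\mu\Big(P+\frac12\Big)+O(g^4)+O(\mu^2), \tag{2.4}$$

where the two remainders are analytic functions of $g$ and of $\mu$ respectively.

From now on,

$$\varepsilon=\sqrt\mu,\qquad c=c(\lambda)=2\cos\frac\lambda2,\qquad V(\lambda)=P(1,\lambda;0)=1-\cos\lambda-\frac1c.$$

At complex points we always take the branch of $D$ for which $D/c$ is close to $1$.

If $g=\varepsilon\Lambda$ and $z=0$, the first two equations in (2.3), written in the slow time $\varepsilon\tau$, tend to

$$\dot\lambda=-3\Lambda,\qquad \dot\Lambda=-V_\lambda(\lambda).$$

The origin is a saddle of this system, with eigenvalues $\pm\nu$, $\nu=\sqrt{21/8}$. Its separatrices lie on the curve

$$\frac32\Lambda^2=V+\frac12=\frac{5c-c^3-2}{2c}=\frac{(2-c)(c^2+2c-1)}{2c}. \tag{2.5}$$

Let $(\lambda_h(u),\Lambda_h(u))$ be the homoclinic solution that passes through $(\theta_0,0)$ at $u=0$. The function $\lambda_h$ is even. For $u>0$ it decreases from $\theta_0$ to $0$, and $\Lambda_h>0$.

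The symbol $\Delta$ will denote an unstable quantity minus the corresponding stable one.

**Theorem 2.1.** *Let $\theta_*=\lambda_h(u_0)$ with $u_0>0$, and let $I\subset(0,\infty)$ be a compact interval with $u_0$ in its interior. For small $\varepsilon$, the first crossing of $\mathcal W^\diamond$ with $\Sigma(\theta_*)$ lies on an arc of $\mathcal W^\diamond$ of the form*

$$(\lambda,g,z)=(\lambda_h(u),g^\diamond(u),z^\diamond(u)),\qquad u\in I, \tag{2.6}$$

*with $g^\diamond=O(\varepsilon)$ and $z^\diamond=O(\varepsilon^2)$ in $C^1(I)$. Uniformly on $I$,*

$$|\Delta\eta|=\sqrt[3]4\,\varepsilon^{2/3}e^{-A/\varepsilon}\left[|\Theta|+O\left(\frac1{|\log\varepsilon|}\right)\right],\qquad \Delta g=O(\varepsilon|\Delta\eta|).$$

### 2.1 Proof of Theorem 1.1

Compare the two arcs at the parameter $u$ of the stable crossing. By (2.2),

$$(\Delta r,\Delta R,\Delta G)=(-\operatorname{Re}\Delta\eta,\,-\operatorname{Im}\Delta\eta,\,0)+O(\varepsilon|\Delta\eta|),\qquad \Delta\theta=O(|\Delta\eta|).$$

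Along the unstable arc, $d\theta/du=-3\Lambda_h+O(\varepsilon^2)$ is bounded away from zero, while $d(r,R,G)/du=O(\varepsilon)$. Sliding the unstable point to $\Sigma(\theta_*)$ therefore changes $u$ by $O(|\Delta\eta|)$ and changes $(r,R,G)$ by $O(\varepsilon|\Delta\eta|)$. The distance in Theorem 1.1 is thus $|\Delta\eta|(1+O(\varepsilon))$. $\square$

## 3. Proof of Theorem 2.1

We use the maximum norm on $\mathbb C^2$, so that $e^{tJ}$ is an isometry for real $t$. The letter $C$ stands for constants independent of $\varepsilon$.

### 3.1 The separatrix in complex time

Let $\Omega=\{\lambda\in\mathbb C:5c-c^3-2\ne0\}$. Note that $\pi\in\Omega$.

**Lemma 3.1.** *For some $A'>A$, the separatrix extends holomorphically to*

$$\Pi=\{|\operatorname{Im}u|<A'\}\setminus\{it:t\in\mathbb R,\ |t|\ge A\}.$$

*On $\Pi$ one has $c(\lambda_h)\neq0$. On $\Pi\setminus\{0\}$ one has $\lambda_h\in\Omega$ and $\Lambda_h\ne0$. Near $iA$, with $\arg(u-iA)\in(-\frac{3\pi}2,\frac\pi2)$, the function $\lambda_h$ is a convergent power series in $(u-iA)^{2/3}$:*

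$$\lambda_h(u)=\pi+3\alpha(u-iA)^{2/3}+\cdots,\qquad \alpha^3=\tfrac12.$$

*Proof.* Let $x=\cos(\lambda_h/2)$ and $a_\pm=(-1\pm\sqrt2)/2$. For $u>0$, equation (2.5) gives

$$u=\int_{a_+}^x\frac1{1-t}\sqrt{\frac{t}{3(t+1)(t-a_+)(t-a_-)}}\,dt.$$

Extend this integral to $\operatorname{Im}x>0$. The integrand is $O(t^{-2})$ at infinity and has constant argument between consecutive real singular points. So, for some $B>0$ and $A'>A$, the boundary is mapped as follows.

| $x$ decreases | direction of the integrand | $u$ moves on a line |
|---|---|---|
| from $1$ to $a_+$ | $1$ | from $+\infty$ to $0$ |
| from $a_+$ to $0$ | $-i$ | from $0$ to $iA$ |
| from $0$ to $-1$ | $1$ | from $iA$ to $iA-B$ |
| from $-1$ to $a_-$ | $-i$ | from $iA-B$ to $iA'-B$ |
| from $a_-$, through $\infty$, to $1$ | $-1$ | from $iA'-B$ to $iA'+\infty$ |

This is the boundary of a simple polygon, traversed once. By the argument principle, the integral maps the upper half-plane conformally onto that polygon. (Since $\operatorname{Im}u$ is bounded, a Möbius map reduces this to the case of a bounded Jordan domain.)

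The polygon contains the half-strip $\{\operatorname{Re}u>0,\ 0<\operatorname{Im}u<A'\}$, and the inverse map $x(u)$ is real on $[0,\infty)$ and on $[0,iA)$. Reflection in these two sides extends $x$ from the half-strip to $\Pi$. The only real values of the extension lie in $(0,1)$, and $x=a_+$ only at $u=0$. Thus $\lambda_h=2\arccos x$ is holomorphic on $\Pi$, and the nonvanishing statements follow from (2.5).

Near $x=0$, the difference $u-iA$ is $x^{3/2}$ times a nonvanishing holomorphic function. Inverting gives the power series. Finally, (2.5) gives $\frac32c\Lambda_h^2\to-1$ as $u\to iA$, which means $2\alpha^3=1$. $\square$

### 3.2 The manifolds away from the singularity

Define

$$\Pi^{\mathrm u}=\{u\in\Pi:\operatorname{Re}u<0\ \text{ or }\ |\operatorname{Im}u|<A\},\qquad \Pi^{\mathrm s}=-\Pi^{\mathrm u}.$$

These are the points that can be reached horizontally within $\Pi$ from the left and from the right, respectively.

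**Proposition 3.2.** *Let $K\subset\Pi^\diamond\setminus\{0\}$ be compact. For small $\varepsilon$, the analytic continuation of $\mathcal W^\diamond$ contains a holomorphic graph of the form (2.6) over a fixed neighborhood of $K$, with*

$$g^\diamond=\varepsilon\Lambda_h+O(\varepsilon^2),\qquad z^\diamond=O(\varepsilon^2).$$

*The graphs for different $K$ agree on overlaps, and real values of $u$ give real points of $\mathcal W^\diamond$. The first crossing with $\Sigma(\lambda_h(u_0))$, $u_0>0$, is a point of the graph with real parameter $u_0+O(\varepsilon)$.*

This is proved in Section 4.1. Together with Cauchy's estimates, it gives the first assertion of Theorem 2.1.

### 3.3 The reduced equation and the inner equation

For $u\in\Pi\setminus\{0\}$ and $\lambda=\lambda_h(u)$, define $U$ and $Z=(X,Y)$ by

$$u=iA+\varepsilon U,\qquad z=-2\alpha\varepsilon^{2/3}\,TZ,\qquad T=e^{\frac59(\lambda-\pi)J}. \tag{3.1}$$

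The matrix $T$ absorbs the first correction to the fast frequency. For real $\lambda$ its diagonal entries have modulus one. We also set

$$\beta=\frac{\varepsilon\Lambda_h}{c},\qquad \omega=-\frac{c\beta^2}{2\alpha\varepsilon^{2/3}},\qquad \zeta=\frac Z\omega,\qquad\text{so that}\quad z=c\beta^2T\zeta. \tag{3.2}$$

The quantity $\beta$ is the local small parameter. It is of order $\varepsilon$ on compact subsets of $\Pi\setminus\{0\}$. Near $iA$, Lemma 3.1 gives

$$\lambda=\pi+\chi_1,\qquad \beta=\frac{2}{9U}(1+\chi_2),\qquad \omega=\frac{2}{27U^{4/3}}(1+\chi_3), \tag{3.3}$$

where the $\chi_j$ are holomorphic functions of $(\varepsilon U)^{2/3}$ that vanish at $0$.

**Proposition 3.3.** *There are functions $\gamma(\lambda,\beta,\zeta)\in\mathbb C$ and $F(\lambda,\beta,\zeta)\in\mathbb C^2$, independent of $\varepsilon$ and holomorphic on a neighborhood of $\Omega\times\{0\}\times\mathbb C^2$, such that, locally uniformly in $(\lambda,\zeta)$,*

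$$\gamma=1+O(\beta),\qquad \gamma|_{\lambda=\pi}=1+O(\beta^2),\qquad \partial_\zeta\gamma=O(\beta^2),\qquad \partial_\zeta F=O(\beta^2), \tag{3.4}$$

*and the following holds. Let $(\lambda,\zeta)$ range over a compact subset of $\Omega\times\mathbb C^2$, let $\beta$ be small, and let $g/(\varepsilon\Lambda_h)$ be close to $1$. Then $h=E$ is equivalent to $g=\varepsilon\Lambda_h\gamma$, and the orbits of (2.3) on this part of the energy level are the graphs of the solutions of*

$$\frac{dZ}{dU}=JZ+\mathcal R_\varepsilon(U,Z),\qquad \mathcal R_\varepsilon(U,Z)=\omega F(\lambda,\beta,Z/\omega). \tag{3.5}$$

The proof is a direct computation, given in Section 5. In particular, the graphs of Proposition 3.2 define solutions $Z^\diamond$ of (3.5), with $\zeta$ bounded on $K$ uniformly in $\varepsilon$.

By (3.3), equation (3.5) also makes sense for $\varepsilon=0$, with $\chi_j=0$. This is the **inner equation**. We now write it in Hamiltonian form, which is needed only for comparison with [BGG22, BGG23].

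Define $W$ by $g=\varepsilon\Lambda_h(1-\frac32U^{2/3}W)$. For fixed $(U,W,X,Y)$ and $\varepsilon\to0$,

$$\mu^{-1/3}(\lambda-\pi,\ g,\ \xi,\ \eta)\longrightarrow\alpha\left(3U^{2/3},\ U^{1/3}W-\tfrac23U^{-1/3},\ -2X,\ -2Y\right).$$

This is Hill's scaling at the small primary. By (2.1), (2.2) and (2.4), the functions $(D/c)^2$ and $(h-E)/(2\alpha^2\mu^{2/3})$ converge locally uniformly to

$$\begin{aligned}1+\mathcal J&=\Big(1+\frac{2i(X-Y)}{3U^{2/3}}\Big)^2+\Big(\frac{2W}{3U^{1/3}}-\frac4{9U}+\frac{X+Y}{3U^{2/3}}\Big)^2,\\ \mathcal H&=W+XY-\frac34U^{2/3}W^2+\frac1{3U^{2/3}}\Big(\frac1{\sqrt{1+\mathcal J}}-1\Big).\end{aligned} \tag{3.6}$$

The form $dr\wedge dR+d\theta\wedge dG$, divided by $2\alpha^2\mu^{2/3}$, tends to $dU\wedge dW-i\,dX\wedge dY$. The vector field therefore tends to

$$\dot U=\mathcal H_W,\qquad \dot W=-\mathcal H_U,\qquad \dot X=i\mathcal H_Y,\qquad \dot Y=-i\mathcal H_X,$$

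and (3.5) with $\varepsilon=0$ describes its orbits in $\{\mathcal H=0\}$, with $W=\frac23U^{-2/3}(1-\gamma)$.

The Stokes constant is defined in [BGG22, BGG23] through invariant graphs with $W=O(U^{-8/3})$ and $X,Y=O(U^{-4/3})$. Along such a graph $\mathcal H$ is constant and tends to $0$, so $Z$ solves our inner equation. Conversely, by (3.4), every solution $Z=O(U^{-4/3})$ gives such a graph.

**Remark 3.4.** The inner Hamiltonian of [BGG22, BGG23] is by definition this same limit. The closed formula displayed for it in the arXiv versions of [BGG23] and [BCGG23], quoted there from [BGG22], differs from (3.6) in two signs. Both can be checked against other formulas of [BGG23].

- *The sign of the last term of $\mathcal H$.* Before rescaling, the last two terms have coefficients $-1/(6\Lambda_h^2)$ and $-1/c\sim\frac32\Lambda_h^2$. Their product tends to $-\frac14$ and is unchanged by the rescaling. This agrees with (3.6), whereas the displayed formula gives $+\frac14$.
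- *The sign of $i(X-Y)$ in $\mathcal J$.* The expansions of $r$ and $R$ in Poincaré elements, together with $\dot r=R$, force the variable called $X$ there to rotate like $e^{-it}$. To have $\dot X=i\mathcal H_Y$, one must exchange $X$ and $Y$.

The numerical value $|\Theta|\approx1.63$ and the computer-assisted proof of nonvanishing in [BCGG23] refer to the displayed formula. We do not use them, and we do not claim that they carry over to (3.6).

### 3.4 The manifolds near the singularity

Fix $\rho\in(0,A)$ so small that (3.3) holds, with $|\chi_j|\le\frac1{10}$, for $|\varepsilon U|\le2\rho$. Then $\lambda$ stays in a compact subset of $\Omega$. Put $\ell=\rho/\varepsilon$, with $\ell=\infty$ if $\varepsilon=0$. For $\kappa\ge1$, let

$$\mathcal D_\varepsilon^{\mathrm u}=\{U\in\mathbb C:-\ell\le\operatorname{Re}U\le0,\ -\ell\le\operatorname{Im}U\le-\kappa\},$$

and let $\mathcal D_\varepsilon^{\mathrm s}$ be its mirror image in the imaginary axis.

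**Proposition 3.5.** *There are constants $\kappa$ and $M$ such that, for $\diamond=\mathrm u,\mathrm s$ and small $\varepsilon>0$:*

1. *The inner equation has a solution $Z_0^\diamond=(X_0^\diamond,Y_0^\diamond)$ on $\mathcal D_0^\diamond$ with $|Z_0^\diamond|\le M|U|^{-4/3}$. It is the only solution there that is $O(|U|^{-4/3})$.*
2. *The solution $Z^\diamond$, given by Proposition 3.2 on the sides $|\operatorname{Re}U|=\ell$ and $\operatorname{Im}U=-\ell$ of $\mathcal D_\varepsilon^\diamond$, extends to the whole rectangle with $|Z^\diamond|\le M|U|^{-4/3}$.*
3. *On $\mathcal D_\varepsilon^\diamond$,*

$$|Z^\diamond-Z_0^\diamond|\le C\varepsilon^{1/3}. \tag{3.7}$$

This is proved in Section 4.2. The **Stokes constant** is the coefficient of $e^{-iU}$ in $Y_0^{\mathrm u}-Y_0^{\mathrm s}$, that is,

$$\Theta=\lim_{s\to+\infty}\Theta(s),\qquad \Theta(s)=e^{s}\,(Y_0^{\mathrm u}-Y_0^{\mathrm s})(-is). \tag{3.8}$$

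The existence of this limit is part of the next argument.

### 3.5 The difference, and the end of the proof

Fix $u_*\in I$ and let $U_*=(u_*-iA)/\varepsilon$. All estimates below are uniform in $u_*$. Let $\Gamma$ be the path that goes straight from $U_*$ to $-i\ell$, and then up the imaginary axis to $-i\kappa$. The imaginary part of $U$ increases along $\Gamma$.

In the variable $u$, the first segment lies in a fixed compact subset of $(\Pi^{\mathrm u}\cap\Pi^{\mathrm s})\setminus\{0\}$. By Propositions 3.2 and 3.5, both $Z^{\mathrm u}$ and $Z^{\mathrm s}$ solve (3.5) along all of $\Gamma$, with $\zeta^\diamond=Z^\diamond/\omega$ bounded. Hence $\Phi=e^{iU}\Delta Z$ satisfies

$$\frac{d\Phi}{dU}=\begin{pmatrix}2i&0\\0&0\end{pmatrix}\Phi+\mathcal B\Phi,\qquad \mathcal B=\int_0^1\partial_\zeta F\big(\lambda,\beta,t\zeta^{\mathrm u}+(1-t)\zeta^{\mathrm s}\big)\,dt. \tag{3.9}$$

By (3.4), $\mathcal B=O(\varepsilon^2)$ on the first segment, whose length is $O(1/\varepsilon)$, and $\mathcal B=O(|U|^{-2})$ on the second. So, along $\Gamma$,

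$$\int_{U_*}^{-is}|\mathcal B|\,|dU|\le\frac Cs,\qquad \kappa\le s\le\ell.$$

Write $\Theta_\varepsilon=\Phi_2(U_*)$. Since $u_*$ is real, $\Delta\xi=\overline{\Delta\eta}$ there, and (3.1) gives

$$|\Phi(U_*)|=|\Theta_\varepsilon|,\qquad |\Delta\eta(u_*)|=\sqrt[3]4\,\varepsilon^{2/3}e^{-A/\varepsilon}\,|\Theta_\varepsilon|. \tag{3.10}$$

If $\tilde U$ precedes $U$ on $\Gamma$, then $|e^{2i(U-\tilde U)}|\le1$. Variation of constants and Gronwall's inequality therefore give $|\Phi|\le C|\Theta_\varepsilon|$ on $\Gamma$. Integrating the second component of (3.9), we obtain

$$|\Phi_2(-is)-\Theta_\varepsilon|\le\frac{C_1}{s}|\Theta_\varepsilon|,\qquad \kappa\le s\le\ell, \tag{3.11}$$

with $C_1$ independent of $\varepsilon$ and $s$.

Take $s_0=\max\{\kappa,2C_1\}$ in (3.11). This shows that $|\Theta_\varepsilon|\le2|\Phi_2(-is_0)|\le4Me^{s_0}$, so $\Theta_\varepsilon$ is bounded. Combining (3.11) with (3.7) now gives

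$$|\Theta(s)-\Theta_\varepsilon|\le C\Big(\frac1s+e^s\varepsilon^{1/3}\Big),\qquad \kappa\le s\le\rho/\varepsilon. \tag{3.12}$$

Apply (3.12) at two fixed values $s<\tilde s$ and let $\varepsilon\to0$. We get $|\Theta(s)-\Theta(\tilde s)|\le 2C/s$. Thus the limit (3.8) exists, and $\Theta(s)=\Theta+O(1/s)$.

Next choose $s=\frac16|\log\varepsilon|$ in (3.12). Then

$$\Theta_\varepsilon=\Theta+O\left(\frac1{|\log\varepsilon|}\right),$$

and (3.10) is the required formula for $|\Delta\eta|$. Finally, at $u_*$, (3.2) and (3.4) give

$$\Delta g=\varepsilon\Lambda_h\Delta\gamma=O(\varepsilon|\beta^2\Delta\zeta|)=O(\varepsilon|\Delta\eta|).$$

This proves Theorem 2.1. $\square$

## 4. Continuation of the invariant manifolds

We treat the unstable case. For the stable case, exchange left and right.

### 4.1 Proof of Proposition 3.2

Let $f_0(\lambda)$ be the value of $f$ at $g=0$, $z=0$, $\mu=0$. Substitute

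$$v=\varepsilon\tau,\qquad g=\varepsilon\Lambda,\qquad z=\varepsilon y+\varepsilon^2J^{-1}f_0(\lambda)$$

in (2.3). Since $f-f_0$ and $\lambda'$ are $O(\varepsilon)$, we get

$$\frac{d\lambda}{dv}=-3\Lambda+O(\varepsilon),\qquad \frac{d\Lambda}{dv}=-V_\lambda(\lambda)+O(\varepsilon),\qquad \frac{dy}{dv}=\frac1\varepsilon Jy+O(\varepsilon). \tag{4.1}$$

The remainders are holomorphic in $\mathbf x=(\lambda,\Lambda,y)$, and the bounds are uniform on compact subsets of $\{c\ne0\}$. Without the remainders, $\sigma=(\lambda_h,\Lambda_h,0)$ is a solution.

Write the right-hand side of (4.1) as $\mathcal L\mathbf x+N(\mathbf x)+O(\varepsilon)$, where

$$\mathcal L=\begin{pmatrix}0&-3\\-7/8&0\end{pmatrix}\oplus\frac J\varepsilon,\qquad N(\mathbf x)=\big(0,\tfrac78\lambda-V_\lambda,0\big)=O(\lambda^2).$$

Let $\pi_+$ be the spectral projection of $\mathcal L$ for the eigenvalue $\nu$. For $t\ge0$, the matrices $e^{t\mathcal L}(1-\pi_+)$ and $e^{-\nu t}e^{t\mathcal L}$ are bounded uniformly in $t$ and $\varepsilon$.

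*The local manifold.* We use the Lyapunov–Perron method. The equilibrium $L_3$ is a point $\mathbf x_\varepsilon=O(\varepsilon)$. The equation for $\varphi=\mathbf x-\mathbf x_\varepsilon$ is $d\varphi/dv=\mathcal L\varphi+N_\varepsilon(\varphi)$, where $N_\varepsilon(0)=0$ and $\partial_\varphi N_\varepsilon=\partial_\varphi N+O(\varepsilon)$.

Fix $v_0<0$. Consider holomorphic functions on the half-strip $\{\operatorname{Re}v<v_0,\ |\operatorname{Im}v|<A'\}$, with the norm $\sup|e^{-\nu(v-v_0)/2}\varphi(v)|$, and the map

$$\varphi\mapsto e^{\nu(v-v_0)}\pi_+\sigma(v_0)+\int_{v_0}^ve^{\nu(v-s)}\pi_+N_\varepsilon(\varphi(s))\,ds+\int_0^\infty e^{t\mathcal L}(1-\pi_+)N_\varepsilon(\varphi(v-t))\,dt.$$

The first integral is taken along a segment. Both integral operators are bounded in this norm, uniformly in $\varepsilon$ and $v_0$. So the map has Lipschitz constant at most $\frac12$ on a small fixed ball around $0$.

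Near the saddle, $\sigma$ is a holomorphic function of $e^{\nu v}$ vanishing at $0$. Hence $\sigma$ lies in the ball of half that radius if $|v_0|$ is large. It is a fixed point when $N_\varepsilon$ is replaced by $N$, so the map moves it by $O(\varepsilon)$. There is therefore a fixed point $\varphi=\sigma+O(\varepsilon)$. By uniqueness it gives real points for real $v$. It decays exponentially as $v\to-\infty$ and follows $\sigma$, so $\mathbf x=\mathbf x_\varepsilon+\varphi$ parametrizes $\mathcal W^{\mathrm u}$.

*Continuation.* Any compact subset of $\Pi^{\mathrm u}$ is joined to the half-strip by horizontal segments that fill a compact subset of $\Pi^{\mathrm u}$. Along these segments $e^{t\mathcal L}$ is uniformly bounded, and $N$ is uniformly Lipschitz near $\sigma$. By variation of constants and Gronwall's inequality, the solution extends along them with $\mathbf x=\sigma+O(\varepsilon)$. The extension is holomorphic in $v$, because the flow is holomorphic in the initial condition.

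*The graph.* On $\Pi^{\mathrm u}\setminus\{0\}$ we have $\dot\lambda_h\ne0$. For $u$ near $K$, the equation $\lambda(v)=\lambda_h(u)$ therefore has a unique solution $v=u+O(\varepsilon)$. It is holomorphic in $u$ and real for real $u$. Substituting it in $g$ and $z$ gives the graph and its bounds.

*The first crossing.* For real $v\le u_0+1$ we have

$$\theta=\lambda_h(v)+O(\varepsilon),\qquad r-1=2\varepsilon\Lambda_h(v)+O(\varepsilon^2),$$

and on compact sets the first estimate holds in $C^1$. Hence $\theta=\lambda_h(u_0)$ at exactly two such times, $v=\pm u_0+O(\varepsilon)$. At the earlier one $r<1$, and at the later one $r>1$. $\square$

### 4.2 Proof of Proposition 3.5

We treat $\varepsilon>0$ and $\varepsilon=0$ together. Until $M$ and $\kappa$ are chosen, $C$ is independent of both, and $C_M$ depends only on $M$.

Write $\mathcal R_\varepsilon(U,0)=\phi+\psi$, with $\phi=\omega F(\lambda,0,0)$. Given $M$, take $\kappa$ large. For $U\in\mathcal D_\varepsilon^{\mathrm u}$ and $|Z|\le M|U|^{-4/3}$, formulas (3.3) and (3.4) give

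$$|\phi|\le C|U|^{-4/3},\qquad \Big|\frac{d\phi}{dU}\Big|+|\psi|\le C|U|^{-7/3}, \tag{4.2}$$

$$|\partial_Z\mathcal R_\varepsilon|\le C_M|U|^{-2},\qquad |\mathcal R_\varepsilon-\mathcal R_0|\le C_M\,\varepsilon^{2/3}|U|^{-2/3}. \tag{4.3}$$

Since $\operatorname{Re}U\le0$, we have $|U-t|^2\ge|U|^2+t^2$ for $t\ge0$. Thus, for each fixed $a>0$,

$$\int_0^\infty|U-t|^{-a-1}dt\le C|U|^{-a}. \tag{4.4}$$

Let $U_-=-\ell+i\operatorname{Im}U$. On each horizontal line in $\mathcal D^{\mathrm u}_\varepsilon$, use the norm $\|Z\|=\sup|U^{4/3}Z(U)|$ and consider

$$\mathcal F[Z](U)=e^{(U-U_-)J}Z^{\mathrm u}(U_-)+\int_0^{U-U_-}e^{tJ}\,\mathcal R_\varepsilon\big(U-t,Z(U-t)\big)\,dt.$$

For $\varepsilon=0$, the first term is omitted and the integral runs to $+\infty$.

For $\varepsilon>0$, the points $U_-$ correspond to values of $u$ in the fixed compact set $-\rho+i[A-\rho,A]\subset\Pi^{\mathrm u}\setminus\{0\}$. Proposition 3.2 and (3.1) give

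$$|Z^{\mathrm u}(U_-)|\le C\varepsilon^{4/3}\le C|U|^{-4/3}.$$

In $\mathcal F[0]$, integrate the term containing $\phi$ by parts once. By (4.2) and (4.4), we get $\|\mathcal F[0]\|\le C_0$, with $C_0$ independent of $M$, $\kappa$ and $\varepsilon$. By (4.3) and (4.4), the Lipschitz constant of $\mathcal F$ on the ball $\|Z\|\le M$ is at most $CC_M/\kappa$. Choose $M=2C_0$, and then $\kappa$ so large that this constant is at most $\frac12$. Then $\mathcal F$ has a unique fixed point in the ball.

For $\varepsilon=0$, the fixed point is a uniform limit of holomorphic iterates, and it defines $Z_0^{\mathrm u}$. Any other solution that is $O(|U|^{-4/3})$ satisfies the same integral equation. After enlarging $M$ and $\kappa$, it agrees with $Z_0^{\mathrm u}$ on a smaller quadrant, and hence everywhere. This proves item 1.

For $\varepsilon>0$, the fixed point is the solution of (3.5) with initial value $Z^{\mathrm u}(U_-)$. It is therefore the analytic continuation of $Z^{\mathrm u}$ from the left side of the rectangle. On the lower side it agrees with the graph of Proposition 3.2, which solves the same initial value problem. This proves item 2.

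Finally, subtract the variation of constants formulas for $Z^{\mathrm u}$ and $Z_0^{\mathrm u}$, both started at $U_-$. The Lipschitz constant in (4.3) has a bounded integral along the line, so Gronwall's inequality gives

$$|Z^{\mathrm u}-Z_0^{\mathrm u}|\le C\Big(\ell^{-4/3}+\varepsilon^{2/3}\int_0^\ell t^{-2/3}dt\Big)\le C\varepsilon^{1/3}.$$

This is item 3. $\square$

## 5. Derivation of the reduced equation

We prove Proposition 3.3. Let $m=3/(5c-c^3-2)$, which is holomorphic on $\Omega$. By (2.5), $mc\,(V+\frac12)=\frac32$ and $mc\Lambda_h^2=1$. With $\gamma=g/(\varepsilon\Lambda_h)$, it follows that

$$\mu=mc^3\beta^2,\qquad g=c\beta\gamma,\qquad z=c\beta^2T\zeta. \tag{5.1}$$

We substitute (5.1) everywhere and regard $(\lambda,\beta,\zeta,\gamma)$ as independent variables. In this section, $O(\beta^j)$ means $\beta^j$ times a function holomorphic near $\Omega\times\{0\}\times\mathbb C^2\times\{1\}$. This set includes points with $c=0$.

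*The potential.* By (2.2),

$$r-1=\frac{2g+g^2-k}{1+k},\qquad 2\cos\frac\theta2=c\cos(GR)-2\sin\frac\lambda2\,\sin(GR).$$

So $(r-1)/c$ and $2\cos(\theta/2)/c$ are holomorphic functions of

$$(\lambda,\ g/c,\ z/c,\ \mu/c) \tag{5.2}$$

when the last three arguments are small. When these arguments vanish, the two functions equal $0$ and $1$. By (2.1), $D/c$ is then also holomorphic in (5.2), and close to $1$. Moreover,

$$P_r=S_r+\frac{r-1+\mu+2(1-\mu)\cos^2\frac\theta2}{D^3},\qquad P_\theta=S_\theta-\frac{2(1-\mu)r\sin\frac\theta2\cos\frac\theta2}{D^3}.$$

Hence $cP$, $c^2Q$ and $c^2f$ are holomorphic in (5.2) as well.

Both $r$ and $(D/c)^2$ have the form $1+2c\beta\gamma+O(\beta^2)$. With $b(\lambda)=c^2S_r(1,\lambda;0)+c/2$, this gives

$$cP=cV+2b\beta\gamma+O(\beta^2),\qquad c^2Q=b+O(\beta). \tag{5.3}$$

*The energy level.* By (2.4) and (5.3),

$$\frac{h-E}{c^2\beta^2}=\frac32(1-\gamma^2)+2\beta\,(c\gamma^3+mb\gamma)+O(\beta^2).$$

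By the implicit function theorem, this has a unique zero $\gamma(\lambda,\beta,\zeta)$ close to $1$, and

$$\gamma=1+\tfrac23(c+mb)\beta+O(\beta^2). \tag{5.4}$$

The coefficient $c+mb$ does not depend on $\zeta$ and vanishes at $\lambda=\pi$. This proves the statements about $\gamma$ in (3.4).

*The time.* On this energy level, (2.3), (5.3) and (5.4) give

$$\begin{aligned}\lambda'&=-3g-3g^2+2\mu Q+c\,O(\beta^3)\\&=-3c\beta\left[\gamma+c\beta\gamma^2-\tfrac23mb\beta+O(\beta^2)\right]=-3c\beta\left[1+\tfrac53c\beta+O(\beta^2)\right].\end{aligned}$$

On the other hand, $d\lambda/dU=-3\varepsilon\Lambda_h=-3c\beta$. So $U$ can be taken as the independent variable, and for some holomorphic function $n(\lambda,\beta,\zeta)$,

$$\frac{d\tau}{dU}=1-\frac53c\beta+\beta^2n,\qquad \frac{dT}{dU}=-\frac53c\beta\,JT.$$

*The equation.* Insert $z=-2\alpha\varepsilon^{2/3}TZ$ in $dz/dU=(Jz-\mu f)\,d\tau/dU$. The term $-\frac53c\beta Jz$ appears on both sides and cancels. What remains is (3.5), with

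$$F=\beta^2nJ\zeta-m\Big(1-\frac53c\beta+\beta^2n\Big)T^{-1}c^2f.$$

This function is holomorphic near $\Omega\times\{0\}\times\mathbb C^2$. The factor $c^2f$ depends on $\zeta$ only through $g/c=\beta\gamma$ and $z/c=\beta^2T\zeta$. Therefore $\partial_\zeta F=O(\beta^2)$, which completes the proof. $\square$
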